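\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, amsfonts}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\bt}{{\boldsymbol\tau}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bmm}{{\mathbf m}}
\DeclareMathOperator{\M}{M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\subjclass[2020]{05D10, 11B30, 37A44}
\keywords{Ramsey theory, Arithmetic combinatorics}

\title{Monochromatic solutions to $ab+1=cd$ and $xy+1=z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every finite colouring of the positive rationals contains monochromatic solutions to $ab+1=cd$, and even to $xy+1=z^2$, although these equations have no constant solution in any non-zero ring. It follows that the same holds for $r$-colourings of $\Z_m$ whenever the least prime factor of $m$ is large in terms of $r$. This answers a question of Csikv\'ari, Gyarmati and S\'ark\"ozy, in the form given to it by Pach. More generally, we find monochromatic rational solutions to $x_1\cdots x_\ell=p(z)$ for every monic polynomial $p$ of degree $\ell$ whose roots are rational and not all equal.
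\end{abstract}

\maketitle

\section{Introduction}

Arithmetic Ramsey theory asks which equations can be solved inside one colour class of every finite colouring. Schur~\cite{Sch} proved that $x+y=z$ is such an equation, and van der Waerden~\cite{vdW} found monochromatic arithmetic progressions of every length. The linear case was settled by Rado~\cite{Rad}. One part of his theorem says that an inhomogeneous linear equation has a monochromatic solution in every finite colouring only if it has a constant solution, that is, one in which all variables are equal. No comparable criterion is known for equations of higher degree.

This paper is about inhomogeneous equations involving products. We say that an equation, or a system of equations, is \emph{$r$-Ramsey over} a set $R$ if every $r$-colouring of $R$ admits infinitely many monochromatic solutions with pairwise distinct entries. It is \emph{Ramsey over} $R$ if this holds for all $r$. S\'ark\"ozy~\cite{Sar05,Sar08} proved that the two equations
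$$a+b=cd\qquad\text{and}\qquad ab+1=cd$$
are solvable in every subset of $\Z_p$ with at least $Cp^{3/4}$ elements, where $p$ is a prime and $C$ is an absolute constant. Csikv\'ari, Gyarmati and S\'ark\"ozy~\cite{CGS} studied equations of this kind over the integers and the rationals, and asked whether the two equations obey Ramsey-type theorems in $\Z_m$ for composite $m$.

The first equation is now well understood. Bergelson~\cite{Ber} and Hindman~\cite{Hin} showed that it is Ramsey over $\Z^+$, and Pach~\cite{Pach} treated it in $\Z_m$. Its three-variable case $x+y=z^2$ is not Ramsey over $\Z^+$ by~\cite{CGS}, and Green and Lindqvist~\cite{GL} showed that exactly three colours are needed to avoid all but finitely many of its solutions. For the second equation, Pach~\cite{Pach} observed that the answer in $\Z_m$ is negative in general. He reformulated the question by requiring the least prime factor of $m$ to be large in terms of the number of colours, and gave a partial positive answer.

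We solve the problem over $\Q^+$, which implies a full answer in $\Z_m$. In contrast with the first equation, the three-variable case $xy+1=z^2$ turns out to be Ramsey as well. The following examples indicate the limits of such results.

\medskip
\noindent
\emph{Example} 1. If $m\nmid n$, then colouring $\Z^+$ by residues modulo $m$ leaves no monochromatic solution to $ab+n=cd$ or to $xy+n=z^2$. In the same way, if a prime $p\le r$ divides $m$, then some $r$-colouring of $\Z_m$ avoids $ab+1=cd$.

\medskip
\noindent
\emph{Example} 2. There is no density theorem for $xy+1=z^2$, even modulo a large prime $p$. Let $A$ be the set of non-zero squares $t\in\Z_p$ for which $t^2-1$ is a non-square. Then $|A|=p/4+O(\sqrt p)$ by Weil's bound, and $xy\ne z^2-1$ for all $x,y,z\in A$.

\medskip
\noindent
\emph{Example} 3. The equation $xy=2(z+1)(z+2)$ is not Ramsey over $\Q^+$. Colour $t\le 100$ by $\lceil t\rceil$, and use eight further colours to colour $t>100$ by $\lfloor 4\log_2t\rfloor \bmod 8$. In a class of the first kind we have $xy<(z+1)^2$. In a class of the second kind $\log_2(xy/z^2)$ is within $1/2$ of an even integer, while the equation places it between $1$ and $1.1$.

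\medskip

We prove the following two theorems.

\begin{theorem}\label{thm-Q}
The equations $xy+1=z^2$ and $ab+1=cd$ are Ramsey over $\Q^+$.
\end{theorem}

\begin{theorem}\label{thm-Zm}
For every $r$ there is a number $p_0(r)$ with the following property. If $m>1$ and all prime factors of $m$ exceed $p_0(r)$, then every $r$-colouring of $\Z_m$ has a colour class containing distinct units $x,y,z,a,b,c,d$ such that $xy+1=z^2$ and $ab+1=cd$.
\end{theorem}

Both are consequences of one result on systems of equations, which we state in a finite form. Let $G$ denote the set of linear polynomials $\lambda T+\beta$ with $\lambda\in\Q^+$ and $\beta\in\Q$.

\begin{theorem}\label{main}
Let $\alpha_1,\dots,\alpha_\ell,\gamma_1,\dots,\gamma_\ell\in\Q$, and let $\mathcal B$ be a partition of $\{1,\dots,\ell\}$. Suppose that for each block $B\in\mathcal B$ the numbers $\gamma_j$, $j\in B$, are not all equal. Then for every $r$ there is a finite set $V\subseteq G$ such that every $r$-colouring of $V$ admits distinct $z,x_1,\dots,x_\ell\in V$ of the same colour with
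\begin{equation}\label{system}
\prod_{j\in B}(x_j-\alpha_j)=\prod_{j\in B}(z-\gamma_j)\qquad\text{for all }B\in\mathcal B.
\end{equation}
In particular, the system \eqref{system} is Ramsey over $\Q^+$.
\end{theorem}

We record two more consequences.

\begin{corollary}\label{cor-p}
Let $p\in\Q[z]$ be a monic polynomial of degree $\ell$ whose roots are rational and not all equal. Then $x_1\cdots x_\ell=p(z)$ is Ramsey over $\Q^+$.
\end{corollary}

\begin{corollary}\label{cor-Z}
For every $r$ there is a positive integer $q$ such that $xy+n^2=z^2$ is $r$-Ramsey over $\Z^+$ for all positive multiples $n$ of $q$.
\end{corollary}

By Example 3, the word ``monic'' cannot be dropped from Corollary~\ref{cor-p}. By Example 1, the conclusion of Corollary~\ref{cor-Z} forces $n^2$ to be divisible by each of $1,\dots,r$.

\subsection{Other related work}

Bergelson and Moreira~\cite{BM} introduced measure-preserving actions of the affine group as a tool for sum-product problems, and used them to find monochromatic patterns $\{x,x+y,xy\}$ in countable fields. We work in their framework. Kousek~\cite{Kou} extended their ergodic theorem to polynomial shifts, and proved a result on triple intersections when the translations act ergodically. We cannot assume such ergodicity here.

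Bowen and Sabok~\cite{BS} found monochromatic patterns $\{x,y,x+y,xy\}$ in $\Q$, and Alweiss~\cite{Alw} extended this to sums and products of any finite number of terms. For the integers see Moreira~\cite{Mor} and the recent preprint~\cite{OAI}. These patterns have no constant terms. For homogeneous quadratic equations in which two of the three variables are required to have the same colour, see Frantzikinakis, Klurman and Moreira~\cite{FKM}.

\subsection*{Notation} We write $[n]=\{1,\dots,n\}$ and $\Z_m=\Z/m\Z$. All function spaces are real, and $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. For $\bt\in(\Q^+)^k$ and $\bmm\in\Z^k$ we put $\bt^{\bmm}=\tau_1^{m_1}\cdots\tau_k^{m_k}$.

\subsection*{Organization} Section~\ref{sec-2} contains the proof of Theorem~\ref{main}. The other statements are deduced from it in Section~\ref{sec-3}, and Section~\ref{sec-4} lists some questions that remain.

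\section{Proof of Theorem~\ref{main}}\label{sec-2}

The solutions of $xy+1=z^2$ have the form $x=(z-1)/\tau$, $y=\tau(z+1)$. We shall show that, on average over $\tau$, only the multiplicatively almost periodic part of the colouring matters at $x$ and $y$. We shall also show that an almost periodic colouring is often constant on a translate of any prescribed finite set, such as $\{z-1,z,z+1\}$. This reduces the problem to finding a monochromatic geometric progression. We begin with the tools and four lemmas.

We use three classical colouring theorems. The first two can be found in~\cite{GRS}.

\smallskip
\noindent\emph{Folkman's theorem.} For every $L$ and every finite colouring of $\Z^+$ there are $t_1,\dots,t_L\in\Z^+$ such that all sums $\sum_{i\in I}t_i$ with $\emptyset\ne I\subseteq[L]$ have the same colour.

\smallskip
\noindent\emph{Gallai's theorem.} For every $R$ and all $\bv_1,\dots,\bv_\ell\in\Z^k$ there is a $D$ such that every $R$-colouring of $[D]^k$ contains a monochromatic set $\{\bmm,\bmm+e\bv_1,\dots,\bmm+e\bv_\ell\}$ with $e\in[D]$.

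\smallskip
\noindent\emph{The polynomial Hales--Jewett theorem} (Bergelson and Leibman~\cite{BL}). For all $R,n,N$ there is an $L$ with the following property. Whenever the subsets of $[L]^N\times[n]$ are $R$-coloured, there are a non-empty $I\subseteq[L]$ and a subset $A$ disjoint from $I^N\times[n]$ such that $A$ and the sets $A\cup(I^N\times\{j\})$, $j\in[n]$, all have the same colour.

\smallskip

The set $G$ is a group under composition. It is solvable, and therefore amenable. Hence it fixes a point of the non-empty compact convex set of means on $\Q$ that give mass $1$ to every half-line $(t,\infty)$. This provides a positive normalised linear functional $\M_\tau$ on the bounded functions of $\tau\in\Q^+$ which is invariant under $\tau\mapsto s\tau$ and under $\tau\mapsto s+\tau$ for all $s\in\Q^+$. It gives mass $0$ to finite sets. We keep it fixed from now on.

For a bounded family $(u_\tau)$ in a Hilbert space, we define $\M_\tau u_\tau$ by $\langle \M_\tau u_\tau,v\rangle=\M_\tau\langle u_\tau,v\rangle$. Let $S\subseteq\Q^+$ be finite and non-empty, and let $*$ be addition or multiplication. Replacing $u_\tau$ by $|S|^{-1}\sum_{s\in S}u_{s*\tau}$ does not change the mean, so the Cauchy--Schwarz inequality gives van der Corput's inequality
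\begin{equation}\label{vdc}
\|\M_\tau u_\tau\|^2\le\frac1{|S|^2}\sum_{s,t\in S}\M_\tau\langle u_{s*\tau},u_{t*\tau}\rangle .
\end{equation}
In particular, $\M_\tau u_\tau=0$ if the terms on the right vanish for all $s\ne t$ in $\Q^+$.

A \emph{$G$-system} is a standard probability space $(X,\mu)$ with a measure-preserving action of $G$. We write $\lambda x+\beta$ for the image of $x\in X$ under $\lambda T+\beta$, so that the usual rules such as $\lambda(x+\beta)=\lambda x+\lambda\beta$ hold. For $N\in\Z^+$ let
$$G_N=\{\lambda^NT+\beta:\ \lambda\in\Q^+,\ \beta\in\Q\}.$$
Let $P$ and $\Pi_N$ be the orthogonal projections of $L^2(\mu)$ onto the translation-invariant functions and onto the $G_N$-invariant functions, respectively. Both commute with the action, since the two subgroups are normal.

The first lemma is a version for means of a theorem of Kousek~\cite{Kou}.

\begin{lemma}\label{weyl}
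If $f\in L^2(\mu)$ satisfies $Pf=0$ and $p\in\Q[\tau]$ is not constant, then $\M_\tau f(x+p(\tau))=0$ in $L^2(\mu)$.
\end{lemma}

\begin{proof}
Let $u_\tau(x)=f(x+p(\tau))$. If $p$ is linear, then $\M_\tau u_\tau$ is translation-invariant by the additive invariance of the mean. It also lies in the kernel of $P$, so it is $0$. If $\deg p\ge2$ and $s\ne t$, then
$$\langle u_{s+\tau},u_{t+\tau}\rangle=\int f\big(x+p(s+\tau)-p(t+\tau)\big)f(x)\,d\mu(x),$$
and $p(s+\tau)-p(t+\tau)$ has degree $\deg p-1$ in $\tau$. By induction the mean of this expression is $0$, and \eqref{vdc} completes the proof.
\end{proof}

The next lemma is a variant of the ergodic theorem of Bergelson and Moreira~\cite{BM}, and is proved by their method. This is where we need two distinct roots.

\begin{lemma}\label{pair}
Let $e\in\Z^+$, let $\gamma\ne\delta$ be rational numbers and let $F,H\in L^2(\mu)$. Then
$$\M_\tau\int F\big(\tau^{-e}(x-\gamma)\big)H\big(\tau^{e}(x-\delta)\big)\,d\mu(x)=\langle\Pi_{2e}F,\Pi_{2e}H\rangle .$$
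\end{lemma}

\begin{proof}
Put $w=\gamma-\delta$ and $u_\tau(y)=H(\tau^{2e}y+w\tau^e)$. After the substitution $x=\tau^ey+\gamma$ the integral becomes $\langle F,u_\tau\rangle$. So it suffices to prove that $\M_\tau u_\tau=\Pi_{2e}H$, and by linearity we may assume that $PH=H$ or $PH=0$.

If $PH=H$, then $u_\tau(y)=H(\tau^{2e}y)$. These functions are translation-invariant, and their mean is also invariant under all dilations by $\lambda^{2e}$. Therefore
$$\M_\tau u_\tau=\Pi_{2e}\M_\tau u_\tau=\M_\tau\Pi_{2e}u_\tau=\Pi_{2e}H.$$

Now let $PH=0$, so that $\Pi_{2e}H=0$. Take $s\ne t$ in $\Q^+$ and put $\rho=s/t$. The substitution $x=\rho^{2e}\big((t\tau)^{2e}y+w(t\tau)^e\big)$ gives
$$\langle u_{s\tau},u_{t\tau}\rangle=\int H\big(x+ws^e(1-\rho^e)\tau^e\big)H(\rho^{-2e}x)\,d\mu(x).$$
As $ws^e(1-\rho^e)\ne0$, the mean of this is $0$ by Lemma~\ref{weyl}. Hence $\M_\tau u_\tau=0$ by \eqref{vdc}.
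\end{proof}

We now define the almost periodic part of a $G$-system. Fix $N$, and let $\mu=\int\mu_x\,d\mu(x)$ be the disintegration of $\mu$ over the $\sigma$-algebra of $G_N$-invariant sets. Thus $\Pi_Nf(x)=\int f\,d\mu_x$. For almost every $x$ the measure $\mu_x$ is $G_N$-invariant, and $\mu_y=\mu_x$ for $\mu_x$-almost every $y$. Call a bounded measurable function $f$ \emph{almost periodic} if, for almost every $x$, the family of functions
$$y\mapsto f(\lambda^Ny),\qquad \lambda\in\Q^+,$$
is totally bounded in $L^2(\mu_x)$.

The almost periodic functions form an algebra that contains the constants. This algebra is closed under uniformly bounded almost everywhere limits, since such limits are also limits in $L^2(\mu_x)$ for almost every $x$. Hence it equals $L^\infty(\K_N)$ for some $\sigma$-algebra $\K_N$. Every dilation $x\mapsto\lambda x$ normalises $G_N$, so it maps $\mu_x$ to $\mu_{\lambda x}$ for almost every $x$. As dilations commute, it follows that $\K_N$ is invariant under all of them. It need not be invariant under translations.

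The following lemma is Furstenberg's argument for compact extensions~\cite[Chapter 6]{Fur}, in the special case that we need. Let $(\Phi_n)$ be a F\o lner sequence in the multiplicative group $\Q^+$.

\begin{lemma}\label{compact}
Let $f\in L^\infty(\mu)$ satisfy $\E(f\mid\K_N)=0$, and put $F_{s,t}(x)=f(s^Nx)f(t^Nx)$. Then
$$\lim_{n\to\infty}\frac1{|\Phi_n|^2}\sum_{s,t\in\Phi_n}\|\Pi_NF_{s,t}\|^2=0 .$$
\end{lemma}

\begin{proof}
The measure $\widetilde\mu=\int\mu_x\times\mu_x\,d\mu(x)$ is invariant under the maps $(y,y')\mapsto(s^Ny,s^Ny')$. The expression in the lemma is the squared norm in $L^2(\widetilde\mu)$ of
$$\frac1{|\Phi_n|}\sum_{s\in\Phi_n}f(s^Ny)f(s^Ny').$$
By the mean ergodic theorem these averages converge to the projection $\Psi$ of $f(y)f(y')$ onto the invariant functions, and $\Psi$ is bounded. The limit in the lemma is therefore
$$\int\Psi(y,y')f(y)f(y')\,d\widetilde\mu=\int fh\,d\mu,\quad\text{where}\quad h(y)=\int\Psi(y,y')f(y')\,d\mu_y(y').$$
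For almost every $x$, the kernel $\Psi$ defines a Hilbert--Schmidt operator on $L^2(\mu_x)$. By the invariance of $\Psi$, this operator maps $f(\lambda^Ny)$ to $h(\lambda^Ny)$ for each $\lambda\in\Q^+$. A compact operator maps bounded sets to totally bounded sets, so $h$ is almost periodic. Thus $\int fh\,d\mu=0$.
\end{proof}

For an arbitrary colouring, $x$ and $x+1$ may always have different colours. The last lemma shows that this cannot happen for almost periodic colourings. As in Bowen and Sabok~\cite{BS}, we locate a set of finite sums inside a multiplicatively large set, and apply a recurrence theorem whose constants do not depend on the shifts.

\begin{lemma}\label{constant}
For all $R,n,N\in\Z^+$ there is an $\eta_0>0$ with the following property. In every $G$-system, if $\Gamma$ is a $\K_N$-measurable map with at most $R$ values and $w_1,\dots,w_n\in\Q$, then
$$\mu\{x:\ \Gamma(x+w_j)=\Gamma(x)\text{ for all }j\in[n]\}\ge\eta_0 .$$
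\end{lemma}

\begin{proof}
Take $L=L(R,n,N)$ from the polynomial Hales--Jewett theorem, and let $\eta_0=2^{-nL^N-L}$. It suffices to prove the inequality for almost every measure $\nu$ of the disintegration. So we may assume that $\nu$ is $G_N$-invariant, and that the dilates by $N$th powers of the indicator of each level set of $\Gamma$ form a totally bounded family in $L^2(\nu)$.

Let $\varepsilon>0$. By total boundedness, there is a finite colouring of $\Z^+$ such that
$$\nu\{x:\ \Gamma(t^Nx)\ne\Gamma(t'^Nx)\}<\varepsilon$$
whenever $t$ and $t'$ have the same colour. Choose $t_1,\dots,t_L$ for this colouring by Folkman's theorem. Put $s_i=t_i/t_1$ and $s_I=\sum_{i\in I}s_i$. Since $\nu$ is invariant under dilation by $t_1^N$, we have
\begin{equation}\label{rigid}
\nu\{x:\ \Gamma(s_I^Nx)\ne\Gamma(x)\}<\varepsilon\qquad\text{for all }\emptyset\ne I\subseteq[L].
\end{equation}

For $A\subseteq[L]^N\times[n]$ let
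$$\beta(A)=\sum_{(i_1,\dots,i_N,j)\in A}w_js_{i_1}\cdots s_{i_N}.$$
Note that $\beta(I^N\times\{j\})=w_js_I^N$. Given $x\in X$, colour $A$ by $\Gamma(x+\beta(A))$. The polynomial Hales--Jewett theorem yields $A$ and $I\neq\emptyset$ such that
$$\Gamma\big(x+\beta(A)+w_js_I^N\big)=\Gamma\big(x+\beta(A)\big)\qquad\text{for all }j\in[n].$$
There are at most $1/\eta_0$ pairs $(A,I)$, so one pair works for a set of points $x$ of $\nu$-measure at least $\eta_0$. The substitution $x+\beta(A)=s_I^Ny$ preserves $\nu$, and so
$$\nu\big\{y:\ \Gamma\big(s_I^N(y+w_j)\big)=\Gamma\big(s_I^Ny\big)\text{ for all }j\in[n]\big\}\ge\eta_0 .$$
By \eqref{rigid} and translation invariance, removing the factor $s_I^N$ at the $n+1$ points $y,y+w_1,\dots,y+w_n$ decreases this measure by at most $(n+1)\varepsilon$. As $\eta_0$ does not depend on $\varepsilon$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
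We first parametrise a family of solutions. Form a graph on $[\ell]$ by joining $j$ and $j'$ if they lie in the same block and $\gamma_j\ne\gamma_{j'}$. By assumption, it has no isolated vertex. Number its edges $1,\dots,k$. Define $\bv_j\in\Z^k$ by letting its $i$th coordinate be $-1$ if $j$ is the smaller end of edge $i$, $+1$ if $j$ is the larger end, and $0$ otherwise. These vectors are non-zero and pairwise distinct, and $\sum_{j\in B}\bv_j=\mathbf 0$ for each block $B$. Hence, for every $\bt\in(\Q^+)^k$,
\begin{equation}\label{param}
z=T,\qquad x_j=\alpha_j+\bt^{\bv_j}(T-\gamma_j)\quad(j\in[\ell])
\end{equation}
is a solution of \eqref{system} in $G$. Its entries are distinct if the numbers $1,\bt^{\bv_1},\dots,\bt^{\bv_\ell}$ are distinct, and in that case we call $\bt$ \emph{generic}. If $\bt$ is generic, then so is $(\tau_1^e,\dots,\tau_k^e)$ for every $e\in\Z^+$.

Let $\M_\bt=\M_{\tau_1}\cdots\M_{\tau_k}$ be the iterated mean. It is invariant under multiplying any one coordinate by a positive rational. For $\bv\ne\mathbf 0$ the set $\{\bt:\bt^{\bv}=1\}$ has mass $0$, because the last variable occurring in $\bt^{\bv}$ is determined on this set by the earlier ones. Thus the non-generic $\bt$ have mass $0$.

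Suppose that no finite set $V$ has the required property. Let $X\subseteq[r]^G$ be the set of all colourings of $G$ that admit no monochromatic solution of \eqref{system} with distinct entries. This set is closed, and it is non-empty by compactness. The group $G$ acts on $[r]^G$ by $(gx)(h)=x(h\circ g)$. Composing all entries of a solution with $g$ gives a solution again, so $X$ is invariant. By amenability, $X$ carries an invariant Borel probability measure $\mu$, and we obtain a $G$-system.

Define $\phi:X\to[r]$ by $\phi(x)=x(T)$. Then $\phi(gx)=x(g)$ for all $g\in G$. Put $\alpha_0=0$. For a colour $\kappa\in[r]$ and $0\le j\le\ell$, let $f_{\kappa,j}$ be the indicator function of $\{x:\phi(x+\alpha_j)=\kappa\}$. For $e\in\Z^+$ and bounded functions $f_0,\dots,f_\ell$ define
$$\Lambda_e(f_0,\dots,f_\ell)=\M_\bt\int f_0(x)\prod_{j=1}^\ell f_j\big(\bt^{e\bv_j}(x-\gamma_j)\big)\,d\mu(x).$$
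No $x\in X$ is constant on a solution \eqref{param} with generic parameter. Therefore
\begin{equation}\label{zero}
\Lambda_e(f_{\kappa,0},f_{\kappa,1},\dots,f_{\kappa,\ell})=0\qquad\text{for all }\kappa\in[r],\ e\in\Z^+.
\end{equation}

Let $R=2^{r\ell}$, and take $D$ from Gallai's theorem for $R$ and $\bv_1,\dots,\bv_\ell$. Put $Q=[D]^k$, $N=2\cdot D!$ and $\K=\K_N$.

\bigskip

\textbf{Claim 1.} Let $e\in[D]$, and let $f_0,\dots,f_\ell$ be bounded by $1$ in absolute value. If $\E(f_j\mid\K)=0$ for some $j\in[\ell]$, then $\Lambda_e(f_0,\dots,f_\ell)=0$.

\smallskip

\textbf{Proof.} Choose an edge $i$ at $j$, and let $j'$ be its other end. The variable $\tau_i$ occurs only in the factors with indices $j$ and $j'$. For $s\in\Phi_n$, replace $\tau_i$ by $s^{\pm N/e}\tau_i$, with the sign chosen so that $\bt^{e\bv_j}$ is multiplied by $s^N$. Then $\bt^{e\bv_{j'}}$ is multiplied by $s^{-N}$, and the mean does not change. We average over $s$ and apply the Cauchy--Schwarz inequality, discarding the factors that do not involve $\tau_i$. This gives
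$$\Lambda_e(f_0,\dots,f_\ell)^2\le\frac1{|\Phi_n|^2}\sum_{s,t\in\Phi_n}C_{s,t},$$
where
$$C_{s,t}=\M_\bt\int F_{s,t}\big(\bt^{e\bv_j}(x-\gamma_j)\big)H_{s,t}\big(\bt^{e\bv_{j'}}(x-\gamma_{j'})\big)\,d\mu(x),$$
with $F_{s,t}(x)=f_j(s^Nx)f_j(t^Nx)$ and $H_{s,t}(x)=f_{j'}(s^{-N}x)f_{j'}(t^{-N}x)$.

Only one edge joins $j$ and $j'$, so no variable other than $\tau_i$ occurs in both factors. Fix $\tau_1,\dots,\tau_{i-1}$ and take the means over $\tau_k,\dots,\tau_{i+1}$ in turn. The integral becomes
$$\int F\big(\tau_i^{\pm e}(x-\gamma_j)\big)H\big(\tau_i^{\mp e}(x-\gamma_{j'})\big)\,d\mu(x).$$
Here $F$ and $H$ do not depend on $\tau_i$, and they arise from $F_{s,t}$ and $H_{s,t}$ by dilating and by taking means of dilates. These operations do not increase the norm, and they commute with $\Pi_{2e}$. Since $\gamma_j\ne\gamma_{j'}$, Lemma~\ref{pair} shows that the mean over $\tau_i$ has absolute value at most
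$$\|\Pi_{2e}F\|\,\|H\|\le\|\Pi_{2e}F_{s,t}\|\le\|\Pi_NF_{s,t}\|.$$
The last inequality holds because $2e\mid N$, so that $G_N\subseteq G_{2e}$. Hence $|C_{s,t}|\le\|\Pi_NF_{s,t}\|$. By Lemma~\ref{compact} and the Cauchy--Schwarz inequality, the average of these norms over $s,t\in\Phi_n$ tends to $0$. This proves Claim 1. \qed

\bigskip

For $\kappa\in[r]$ and $j\in[\ell]$ let $h_{\kappa,j}=\E(f_{\kappa,j}\mid\K)$, taken with values in $[0,1]$. By Claim 1, we may replace $f_{\kappa,j}$ by $h_{\kappa,j}$ in \eqref{zero}, for one $j\in[\ell]$ at a time. We obtain
\begin{equation}\label{zero2}
\sum_{e\in[D]}\sum_{\kappa\in[r]}\Lambda_e(f_{\kappa,0},h_{\kappa,1},\dots,h_{\kappa,\ell})=0 .
\end{equation}
To contradict this, we record which of the functions $h_{\kappa,j}$ are positive at a given point. Let
$$\Gamma(x)=\{(\kappa,j)\in[r]\times[\ell]:\ h_{\kappa,j}(x)>0\}.$$
This map is $\K$-measurable and has at most $R$ values. Define
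$$E_e(\bt)=\big\{x\in X:\ \Gamma(x-\alpha_j)=\Gamma\big(\bt^{e\bv_j}(x-\gamma_j)\big)\text{ for all }j\in[\ell]\big\}.$$

\bigskip

\textbf{Claim 2.} There is an $\eta>0$ such that $\sum_{e\in[D]}\mu(E_e(\bt))\ge\eta$ for all $\bt\in(\Q^+)^k$.

\smallskip

\textbf{Proof.} Fix $\bt$. As $\K$ is invariant under dilations, the map
$$\Gamma^*(y)=\big(\Gamma(\bt^{\bmm}y)\big)_{\bmm\in Q}$$
is $\K$-measurable. It has at most $R^{|Q|}$ values. Let $Y$ be the set of all $y$ such that
$$\Gamma^*(y-\alpha_j\bt^{-\bmm})=\Gamma^*(y-\gamma_j\bt^{-\bmm})=\Gamma^*(y)\qquad\text{for all }j\in[\ell],\ \bmm\in Q.$$
Lemma~\ref{constant}, applied with $2\ell|Q|$ shifts, gives $\mu(Y)\ge\eta_0$ for some $\eta_0>0$ that does not depend on $\bt$.

Let $y\in Y$. By the choice of $D$, the colouring $\bmm\mapsto\Gamma(\bt^{\bmm}y)$ of $Q$ is constant on a set $\{\bmm,\bmm+e\bv_1,\dots,\bmm+e\bv_\ell\}\subseteq Q$ with $e\in[D]$. Put $x=\bt^{\bmm}y$. For every $j\in[\ell]$, the definition of $Y$ gives
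\begin{align*}
\Gamma(x-\alpha_j)&=\Gamma\big(\bt^{\bmm}(y-\alpha_j\bt^{-\bmm})\big)=\Gamma(\bt^{\bmm}y),\\
\Gamma\big(\bt^{e\bv_j}(x-\gamma_j)\big)&=\Gamma\big(\bt^{\bmm+e\bv_j}(y-\gamma_j\bt^{-\bmm})\big)=\Gamma(\bt^{\bmm+e\bv_j}y).
\end{align*}
The right-hand sides agree, so $x\in E_e(\bt)$. Thus $Y$ is covered by the sets $\bt^{-\bmm}E_e(\bt)$ with $\bmm\in Q$ and $e\in[D]$. Claim 2 follows with $\eta=\eta_0/|Q|$. \qed

\bigskip

Choose $\theta>0$ so small that the set
$$Z=\{x:\ 0<h_{\kappa,j}(x)<\theta\text{ for some }\kappa,j\}$$
has measure at most $\eta/(2\ell D)$. The integral of $f_{\kappa,j}$ over the $\K$-measurable set $\{h_{\kappa,j}=0\}$ vanishes, so $h_{\kappa,j}>0$ almost everywhere on $\{f_{\kappa,j}=1\}$.

Now take $x\in E_e(\bt)$ and let $\kappa=\phi(x)$. Then $f_{\kappa,j}(x-\alpha_j)=1$ for each $j\in[\ell]$. Outside a null set it follows that
$$(\kappa,j)\in\Gamma(x-\alpha_j)=\Gamma\big(\bt^{e\bv_j}(x-\gamma_j)\big).$$
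In other words, $h_{\kappa,j}$ is positive at the point $\bt^{e\bv_j}(x-\gamma_j)$, and it is at least $\theta$ there unless this point lies in $Z$. The set of $x$ for which one of these $\ell$ points lies in $Z$ has measure at most $\ell\mu(Z)$. By Claim 2, for every $\bt$ we get
$$\sum_{e\in[D]}\sum_{\kappa\in[r]}\int f_{\kappa,0}(x)\prod_{j=1}^\ell h_{\kappa,j}\big(\bt^{e\bv_j}(x-\gamma_j)\big)\,d\mu(x)\ge\theta^\ell\big(\eta-\ell D\mu(Z)\big)\ge\frac{\theta^\ell\eta}2 .$$
Taking the mean over $\bt$ contradicts \eqref{zero2}. Hence the finite set $V$ exists.

It remains to pass to $\Q^+$. For every large integer $t$, the map $g\mapsto g(t)$ is an injection of $V$ into $\Q^+$. Pulling back an $r$-colouring of $\Q^+$ along this map, we find a monochromatic solution of \eqref{system} with distinct entries. Since $\min_{g\in V}g(t)\to\infty$ as $t\to\infty$, there are infinitely many such solutions.
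\end{proof}

\section{Proofs}\label{sec-3}

The remaining statements follow from Theorem~\ref{main} with $\alpha_j=0$ for all $j$.

\begin{proof}[Proof of Theorem~\ref{thm-Q}]
The system
\begin{equation}\label{three}
xy=(z-1)(z+1),\quad ab=\big(z-\tfrac54\big)\big(z+\tfrac54\big),\quad cd=\big(z-\tfrac34\big)\big(z+\tfrac34\big)
\end{equation}
satisfies the hypothesis of Theorem~\ref{main}, so it is Ramsey over $\Q^+$. Each of its solutions has $xy+1=z^2$ and $cd-ab=\frac{25}{16}-\frac9{16}=1$. The last paragraph of the proof of Theorem~\ref{main} provides monochromatic solutions with all entries arbitrarily large, so each of the two equations has infinitely many.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Zm}]
Let $V$ be given by Theorem~\ref{main} for the system \eqref{three} and $r$ colours. Fix an integer $t$ for which the numbers $g(t)$, $g\in V$, are positive and distinct, and let $W$ be the set of these numbers. Choose $p_0(r)$ larger than every prime dividing the numerator or the denominator of an element of $W$, or of a difference of two distinct elements of $W$.

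Let all prime factors of $m$ exceed $p_0(r)$. Reduction modulo $m$ is a ring homomorphism on the rationals with denominator coprime to $m$, and it maps the elements of $W$ to distinct units of $\Z_m$. An $r$-colouring of $\Z_m$ therefore induces one of $V$. Take a monochromatic solution of \eqref{three} in $V$ with distinct entries, evaluate it at $t$, and reduce the identities $xy+1=z^2$ and $ab+1=cd$ modulo $m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-p}]
Apply Theorem~\ref{main} with a single block, where $\gamma_1,\dots,\gamma_\ell$ are the roots of $p$ listed with multiplicity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-Z}]
Let $V$ be given by Theorem~\ref{main} for $xy=(z-1)(z+1)$ and $r$ colours, and let $q$ be a common denominator of all coefficients of the members of $V$. Suppose that $q\mid n$. For every large integer $t$, the map $g\mapsto ng(t)$ is an injection of $V$ into $\Z^+$. It sends solutions of $xy+1=z^2$ to solutions of $xy+n^2=z^2$. Pulling back an $r$-colouring of $\Z^+$ and letting $t\to\infty$ gives infinitely many monochromatic solutions with distinct entries.
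\end{proof}

\section{Concluding remarks}\label{sec-4}

Our proof uses compactness and gives no explicit upper bound for $p_0(r)$ in Theorem~\ref{thm-Zm} or for $q$ in Corollary~\ref{cor-Z}. Example 1 shows that $q$ must grow at least exponentially in $r$, and its true size remains to be determined.

We do not know whether the assumptions on the roots in Corollary~\ref{cor-p} are necessary. The simplest equations that the argument does not reach are $xy=z^2+1$, where the parametrisation \eqref{param} is not available, and $xy=(z+1)^2$, where Lemma~\ref{pair} does not apply.

Over the integers, the obstruction in Example 1 disappears if the colour of $z$ is left free. Batta, Hajdu and Pongr\'acz~\cite{BHP} asked, in the language of chromatic numbers, whether every finite colouring of $\Z^+$ contains distinct $x$ and $y$ of the same colour such that $xy+1$ is a square. Our method needs denominators and does not answer this question.

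\end{document}
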